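# Fp-projective periodicity without the Hill lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the fp-projective periodicity theorem of Bazzoni, Hrbek and Positselski to all locally presentable abelian categories, a case left open in their paper. The method removes the deconstructibility hypothesis from Positselski's generalized periodicity theorem. It also gives a periodicity theorem for every class of $\aleph_m$-presentable modules, $m<\omega$, and proves Positselski's flaprojective conjecture. Finally, we construct a commutative ring over which weakly fp-projective periodicity fails. This answers a question of Kaperonis and Golfis and shows that the bound $m<\omega$ is optimal.

## 1. Introduction

### Notation

Let $\mathsf K$ be a cocomplete abelian category and $\mathcal S$ a class of objects. We write $\mathcal S^\perp$ and ${}^\perp Y$ for the orthogonal classes with respect to **all** $\operatorname{Ext}^n$, $n\ge1$. We write $\varinjlim\mathcal S$ and $\varinjlim^{(\kappa)}\mathcal S$ for the classes of directed and $\kappa$-directed colimits of objects of $\mathcal S$.

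The class $\operatorname{Fil}(\mathcal S)$ consists of the last terms of continuous well-ordered chains $(F_\alpha)_{\alpha\le\gamma}$ in which $F_0=0$ and each $F_\alpha\to F_{\alpha+1}$ is a monomorphism with cokernel in $\mathcal S$. Outside Grothendieck categories, $F_\alpha\to F_\gamma$ need not be monic. The direct summands of such objects form the class $\operatorname{Fil}(\mathcal S)^\oplus$.

Let $\kappa$ be a regular cardinal. Following [BHP, Remark 4.11], we call an object

- *$\kappa$-p-injective* if it is right $\operatorname{Ext}^1$-orthogonal to all $\kappa$-presentable objects, and *strongly* so if the same holds for every $\operatorname{Ext}^n$, $n\geq1$;
- *$\kappa$-p-projective* if it is left $\operatorname{Ext}^1$-orthogonal to the $\kappa$-p-injective objects, and *weakly* so if it is left $\operatorname{Ext}^1$-orthogonal to the strongly $\kappa$-p-injective ones.

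For $\kappa=\aleph_0$ one writes "fp" for "$\kappa$-p".

### The best previous results

The subject begins with flat/projective periodicity [BG, Ne] and with fp-projective periodicity over coherent rings [SS].

1. Bazzoni, Hrbek and Positselski [BHP, Theorems 4.1 and 4.2] proved parts (1) and (2) of Theorem A below for $\kappa=\aleph_0$. Their Remark 4.11 extends this to locally $\kappa$-presentable *Grothendieck* categories. It leaves general locally presentable abelian categories open, because the Hill lemma is not available there.

2. Positselski [P1, Theorem A] proved part (3) of Theorem A under four further hypotheses: $\mathsf K$ is Grothendieck; $\mathcal S$ is closed under transfinite extensions of length $<\kappa$; the class $\varinjlim^{(\kappa)}\mathcal S$ is deconstructible; and $Y$ belongs to this class.

3. Kaperonis and Golfis [KG] asked whether every acyclic complex of weakly fp-projective modules has weakly fp-projective cocycles. They proved this when the terms lie in $\operatorname{Fil}(\mathcal S)^\oplus$, where $\mathcal S$ is the class of $\aleph_m$-presentable weakly fp-projective modules and $m<\omega$. This gives a positive answer over $<\aleph_m$-coherent rings.

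### New results

**Theorem A.** *Let $\kappa$ be a regular cardinal and $\mathsf K$ any locally $\kappa$-presentable abelian category.*

1. *Every cocycle object $Z$ of an acyclic complex of $\kappa$-p-projective objects is weakly $\kappa$-p-projective. In fact, $Z\in{}^\perp Y$ for every strongly $\kappa$-p-injective $Y$.*
2. *Every morphism from a complex of $\kappa$-p-projective objects to an acyclic complex with $\kappa$-p-injective cocycles is null-homotopic.*
3. *Let $\mathcal S$ be any class of $\kappa$-presentable objects. Let $P$ be an acyclic complex with terms in $\operatorname{Fil}(\mathcal S)^\oplus$ and cocycles $Z^i$ in $\varinjlim^{(\kappa)}\mathcal S$. If $\mathsf K$ is not Grothendieck, assume that the terms also lie in $\varinjlim^{(\kappa)}\mathcal S$. Then $\operatorname{Ext}^1(Z^i,Y)=0$ for all $i$ and all $Y\in\mathcal S^\perp$.*

Below $\aleph_\omega$, arbitrary directed colimits are allowed.

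**Theorem B.** *Let $m<\omega$ and let $\mathsf K$ be a locally $\aleph_m$-presentable Grothendieck category, for example the category of modules over any ring. Let $\mathcal S$ be any class of $\aleph_m$-presentable objects, and put $\mathcal A=\operatorname{Fil}(\mathcal S)^\oplus$. If an acyclic complex has terms in $\mathcal A$ and cocycles in $\varinjlim\mathcal A$, then its cocycles lie in ${}^\perp Y$ for every $Y\in\mathcal S^\perp$.*

This contains the theorem of [KG]. It also contains [P1, Theorem 0(a)], where $\mathcal S$ is a resolving class of $\mathrm{FP}_\infty$-modules.

Given a ring homomorphism $R\to A$, an $A$-module $F$ is *$A/R$-flaprojective* if $\operatorname{Ext}^1_A(F,Y)=0$ for every $A$-module $Y$ that is cotorsion over $R$. The next theorem proves [P2, Conjecture 0.1], with no restriction on cardinalities.

**Theorem C.** *If an acyclic complex of $A/R$-flaprojective modules has flat $A$-modules of cocycles, then its cocycles are $A/R$-flaprojective.*

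The question of Kaperonis and Golfis has a negative answer in general.

**Theorem D.**

1. *There is a commutative ring $T$ of cardinality $\aleph_\omega$ with an exact sequence of ideals $0\to\mathfrak m\to I\to\mathfrak m\to0$ in which $I$ is weakly fp-projective and $\mathfrak m$ is not.*
2. *Theorem B fails with $\aleph_{\omega+1}$ in place of $\aleph_m$, even for modules over a Boolean ring.*

Thus Theorem B holds exactly for the regular cardinals below $\aleph_\omega$.

The periodicity statements in Theorems A–C all follow from one criterion, Theorem 4.2. In place of a filtration by subcomplexes, we use a direct system of small complexes and study derived inverse limits. The small complexes need not be subcomplexes and need not be acyclic.

### Standard facts

We use the basic theory of locally presentable categories from [AR]. In a locally $\lambda$-presentable abelian category, the $\lambda$-generated objects are the quotients of the $\lambda$-presentable ones. The kernel of an epimorphism between $\lambda$-presentable objects is $\lambda$-generated. If $M\to N$ is epic and $N$ is $\lambda$-generated, there is a morphism $V\to M$ with $V$ $\lambda$-presentable and $V\to N$ epic.

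The *Eklof lemma* says that $\operatorname{Ext}^1(\mathcal S,Y)=0$ implies $\operatorname{Ext}^1(\operatorname{Fil}(\mathcal S)^\oplus,Y)=0$ [PR, Lemma 4.5]. In a Grothendieck category we may apply it to the cosyzygies of $Y$. This shows that $\mathcal S\subset{}^\perp Y$ implies $\operatorname{Fil}(\mathcal S)^\oplus\subset{}^\perp Y$.

## 2. Inverse systems of unbounded complexes

For an inverse system $A$ of abelian groups over a directed poset $D$, the groups $\varprojlim^pA$ are the cohomology of the Roos complex
$$C^p(D,A)=\prod_{x_0\le\dots\le x_p}A_{x_0},\qquad p\geq0 .$$
Denote its differential by $\delta$. Goblot's theorem [Go] states that $\varprojlim^pA=0$ for $p\ge r+2$ if $|D|\le\aleph_r$.

In a Grothendieck category, the bar complex $\bigoplus_{x_0\le\dots\le x_p}N_{x_0}$ of a direct system resolves its colimit. Hence
$$\operatorname{Ext}^p(\varinjlim N_x,Y)\cong\varprojlim\nolimits^p\operatorname{Hom}(N_x,Y)\qquad\text{if all }N_x\in{}^\perp Y.\tag{2.1}$$

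For an inverse system $F$ of complexes of abelian groups, let $\mathbf R(D,F)$ be the product totalization of $C^\bullet(D,F^\bullet)$. It contains $\varprojlim F$ as a subcomplex. An inverse system $A$ is *pro-zero* if for every $x$ there is $y\ge x$ such that $A_y\to A_x$ is zero.

**Lemma 2.1.** *If $H^n(F)$ is pro-zero for every $n$, then $\mathbf R(D,F)$ is acyclic.*

*Proof.* We first recall why $C^\bullet(D,A)$ is acyclic when $A$ is pro-zero. On the full subcategory of abelian groups formed by the $A_x$, consider the bar complex of additive functors
$$B_p=\bigoplus_{x_0\le\dots\le x_p}\operatorname{Hom}(A_{x_0},-).$$
It is a projective resolution of $\varinjlim\operatorname{Hom}(A_x,-)=0$, so it is contractible. By Yoneda's lemma, $C^\bullet(D,A)$ is the complex of natural transformations from $B_\bullet$ to the inclusion functor. It is therefore contractible too.

Now let $c=(c_q)_{q\ge0}$ be a cocycle of degree $n$ in $\mathbf R(D,F)$ with $c_q=0$ for $q<p$. Then $c_p$ defines a cocycle, and hence a coboundary, in $C^p(D,H^{n-p}F)$. So there are elements $b_{p-1},b_p$ of Roos degrees $p-1,p$ with
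$$db_{p-1}=0,\qquad c_p=\delta b_{p-1}+(-1)^pdb_p,$$
where $b_{-1}=0$. Subtracting the total coboundary of $b_{p-1}+b_p$ makes $c$ vanish in Roos degrees $\le p$. Do this for $p=0,1,2,\dots$. Each Roos degree receives at most two correction terms, so their sum is defined, and it is a primitive of the original cocycle. ∎

Part (b) of the next lemma is a case of Jensen's theorem on weakly flabby systems [Je, §1].

**Lemma 2.2.**

(a) *If $\varprojlim^1_EF^n=0$ for all $n$ and all directed subsets $E\subset D$, then $\varprojlim_DF\to\mathbf R(D,F)$ is a quasi-isomorphism.*

(b) *If $\varprojlim_DA\to\varprojlim_EA$ is surjective for all directed $E\subset D$, then $\varprojlim^1_EA=0$ for all such $E$.*

*Proof.* For (a), put $Q(E)=\mathbf R(E,F)/\varprojlim_EF$. We prove the acyclicity of $Q(E)$, and also assertion (b), by induction on $|E|$.

A finite directed set has a greatest element. Appending this element to chains contracts the augmented Roos complex, naturally in the system. This proves both assertions for finite $E$.

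An infinite $E$ is the union of a continuous chain of directed subsets $E_\alpha$ of smaller cardinality [AR, Lemma 1.6].

(a) By hypothesis, $\delta$ identifies $C^0(E',F^n)/\varprojlim_{E'}F^n$ with the group of cocycles in $C^1(E',F^n)$, for every directed $E'\subset D$. Both this group of cocycles and the groups $C^p(E',F^n)$ turn unions of chains of directed subsets into inverse limits. Hence so does $Q$.

The complexes $Q(E_\alpha)$ are acyclic by induction, and the restriction maps between them are surjective. Given a cocycle of $Q(E)$, choose compatible primitives of its restrictions recursively. At a successor step, any primitive over $E_{\alpha+1}$ restricts to the previous one up to a cocycle of $Q(E_\alpha)$. That cocycle is a coboundary, so it lifts to a coboundary of $Q(E_{\alpha+1})$, which we subtract. At limit steps, and at the end, pass to the inverse limit.

(b) Choose compatible primitives of a $1$-cocycle in the same way. The discrepancy at a successor step lies in $\varprojlim_{E_\alpha}A$, and it lifts by hypothesis. ∎

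## 3. Expansions

In Sections 3 and 4, $\lambda$ is an **uncountable** regular cardinal and $\mathsf K$ is a locally $\lambda$-presentable abelian category. A set is *$\lambda$-small* if it has fewer than $\lambda$ elements.

An *expansion* of an object $M$ is a functor $J\mapsto M_J$ from the poset of all subsets of a set $\Sigma$ to $\mathsf K$ such that:

- $M_\Sigma=M$;
- directed unions are sent to colimits;
- $M_J$ is $\lambda$-presentable whenever $J$ is $\lambda$-small.

The expansion is *$Y$-admissible* if $\varprojlim^1_x\operatorname{Hom}(M_{J_x},Y)=0$ for every increasing family $(J_x)$ indexed by a directed poset. An object is *$Y$-admissible* if it is a direct summand of an object with a $Y$-admissible expansion.

**Lemma 3.1.** *An expansion is $Y$-admissible in each of the following cases:*

(a) *$\operatorname{Hom}(M,Y)\to\operatorname{Hom}(M_J,Y)$ is surjective for every $J$;*

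(b) *$\mathsf K$ is Grothendieck and $M_J\in{}^\perp Y$ for every $J$.*

*Proof.* We have $\varinjlim M_{J_x}=M_{\bigcup J_x}$, and likewise for every directed subfamily. So (a) follows from Lemma 2.2(b), and (b) follows from (2.1). ∎

The next lemma is our substitute for the Hill lemma. The use of closed sets of cells comes from the Hill lemma and the fat small object argument [MRV]. Here we do not require the resulting objects to be subobjects.

**Lemma 3.2.** *Let $\mathcal S$ consist of $\lambda$-presentable objects. Every $F\in\operatorname{Fil}(\mathcal S)$ has an expansion such that $\operatorname{Hom}(F,Y)\to\operatorname{Hom}(F_J,Y)$ is surjective for all $J$ and all $Y$ with $\operatorname{Ext}^1(\mathcal S,Y)=0$. If $\mathsf K$ is Grothendieck, then moreover every $F_J$ lies in $\operatorname{Fil}(\mathcal S)$.*

*Proof.* Let $(F_\alpha)_{\alpha\le\gamma}$ be a filtration of $F$ with successive cokernels $S_\alpha$. We identify an ordinal with the set of its predecessors.

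Choose $V_\alpha\to F_{\alpha+1}$ with $V_\alpha$ $\lambda$-presentable and $V_\alpha\to S_\alpha$ epic. The kernel $N_\alpha$ of this epimorphism is $\lambda$-generated. Write $V(J)=\coprod_{\alpha\in J}V_\alpha$. By induction, $V(\alpha)\to F_\alpha$ is epic. If $K_\alpha$ denotes its kernel, the snake lemma gives an exact sequence
$$0\to K_\alpha\to K_{\alpha+1}\to N_\alpha\to0 .$$
Choose $U_\alpha\to K_{\alpha+1}$ with $U_\alpha$ $\lambda$-presentable and $U_\alpha\to N_\alpha$ epic. Let $r_\alpha\colon U_\alpha\to V(\alpha+1)$ be the composite, and write $U(J)=\coprod_{\alpha\in J}U_\alpha$. Since colimits preserve cokernels, induction shows that
$$U(\alpha)\xrightarrow{\ r\ }V(\alpha)\to F_\alpha\to0$$
is exact for all $\alpha\le\gamma$.

Each $r_\alpha$ factors through $V(s(\alpha))$ for some $\lambda$-small set $s(\alpha)\subset\alpha+1$. Call $J\subset\gamma$ *closed* if $s(\alpha)\subset J$ for all $\alpha\in J$. The closure operator $J\mapsto\bar J$ preserves unions and $\lambda$-smallness. Therefore
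$$F_J=\operatorname{coker}\bigl(U(\bar J)\to V(\bar J)\bigr)$$
defines an expansion of $F$.

Let $J$ be closed, and let $f\colon F_J\to Y$ have components $f_\beta\colon V_\beta\to Y$ for $\beta\in J$. We construct compatible morphisms $g_\alpha\colon F_\alpha\to Y$ whose component on $V_\beta$ is $f_\beta$ for every $\beta\in J\cap\alpha$.

- If $\alpha\notin J$, extend $g_\alpha$ to $F_{\alpha+1}$ using $\operatorname{Ext}^1(S_\alpha,Y)=0$.
- If $\alpha\in J$, then $g_\alpha$ and $f_\alpha$ define a morphism $V(\alpha+1)\to Y$. It kills $r_\beta$ for $\beta<\alpha$. It also kills $r_\alpha$, because $s(\alpha)\subset J$. So it descends to $F_{\alpha+1}$.
- At limit ordinals, pass to the colimit.

Then $g_\gamma$ restricts to $f$, which proves the surjectivity.

If $\mathsf K$ is Grothendieck, take $Y$ to be an injective cogenerator. It follows that all the morphisms $F_J\to F$ are monic. For closed $J$, the objects $F_{J\cap\alpha}$ thus form a filtration of $F_J$. Its successive quotients are $S_\alpha$ for $\alpha\in J$, and zero otherwise. ∎

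Expansions of individual objects can be made compatible with a diagram.

**Lemma 3.3.** *Let $\Lambda$ be a preadditive category with fewer than $\lambda$ morphisms, and $P\colon\Lambda\to\mathsf K$ an additive functor. Suppose that each $P(i)$ is a direct summand of an object $M^i$ with a given expansion. Then $P$ is the colimit of a $\lambda$-directed system $(P_x)_{x\in D}$ of additive functors with the following property. For every $i$, the system $(P_x(i))_x$ is a direct summand of $(M^i_{J^i_x})_x$ for some increasing family of $\lambda$-small sets $J_x^i$.*

*Proof.* Replace the indexing sets $\Sigma^i$ by their disjoint union $\Sigma$, putting $M^i_J=M^i_{J\cap\Sigma^i}$. For $a\colon i\to j$ in $\Lambda$, let $\tilde a$ be the composite $M^i\to P(i)\to P(j)\to M^j$. The assignment $a\mapsto\tilde a$ preserves sums and composition.

By induction on the size of a finite set $\sigma\subset\Sigma$, choose a $\lambda$-small set
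$$c(\sigma)\supset\sigma\cup\bigcup_{\tau\subsetneq\sigma}c(\tau)$$
and, for every $a\colon i\to j$, a morphism $a_\sigma\colon M^i_\sigma\to M^j_{c(\sigma)}$ that lifts $\tilde a$ and is compatible with the $a_\tau$ for $\tau\subsetneq\sigma$. This is possible because $M^j$ is the $\lambda$-directed colimit of the $M^j_J$ over $\lambda$-small $J$, the sources are $\lambda$-presentable, and there are fewer than $\lambda$ requirements.

Call $J$ *$c$-closed* if $c(\sigma)\subset J$ for every finite $\sigma\subset J$. For such $J$, the $a_\sigma$ induce morphisms $a_J\colon M^i_J\to M^j_J$. They are natural in $J$, and $a_\Sigma=\tilde a$. Since $\lambda$ is regular and uncountable, every $\lambda$-small set lies in a $\lambda$-small $c$-closed set.

Consider the natural transformations
$$(a+b)_J-a_J-b_J,\qquad (ba)_J-b_Ja_J .$$
There are fewer than $\lambda$ of them, and they vanish at $J=\Sigma$. So for each finite $\sigma$ there is a $\lambda$-small $c$-closed set $c'(\sigma)\supset\sigma$ at which they all vanish after precomposition with the relevant map $M^i_\sigma\to M^i_{c'(\sigma)}$.

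Let $D$ be the poset of $\lambda$-small sets closed under both $c$ and $c'$. It is cofinal among the $\lambda$-small sets, hence $\lambda$-directed. The transformations above vanish at every $J\in D$. In particular $(\mathrm{id}_i)_J$ is idempotent. Its images $P_J(i)$, with the morphisms induced by the $a_J$, form the required system. ∎

The lemma applies to complexes, and to direct systems over $\lambda$-small posets.

## 4. The periodicity criterion

We need a pro-version of a familiar construction of homotopies; compare [CFH, §2].

**Lemma 4.1.** *In an abelian category, let $(P_x)$ be an $\aleph_1$-directed system of complexes, and put $C^i_x=\operatorname{coker}(P_x^{i-1}\to P^i_x)$. Let $X$ be a complex and $\ell\in\mathbb Z\cup\{-\infty\}$. If $\ell$ is finite, assume that $X$ is bounded below. Suppose that the following inverse systems are pro-zero:*

- *$H^i\operatorname{Hom}(P^i_x,X)$, for every $i$;*
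- *$H^i\operatorname{Hom}(C^i_x,X)$ and $H^{i+1}\operatorname{Hom}(C^i_x,X)$, for every $i\ge\ell$.*

*Then $H^0\operatorname{Hom}(P_x,X)$ is pro-zero.*

*Proof.* There are countably many systems in the hypothesis. So for each $x$ there is $y\ge x$ such that restriction from $y$ to $x$ is zero in all of them. Call such a restriction a *step*. It suffices to show that every chain map $f\colon P_z\to X$ becomes null-homotopic after a fixed number of steps. We omit the indices, and write $\pi\colon P^i\to C^i$ for the projections.

For $i\ge\ell$, the morphism $df^i$ factors through $\pi$ and gives a cocycle of degree $i+1$ in $\operatorname{Hom}(C^i,X)$. After one step we therefore have $df^i=dg^i\pi$ with $g^i\colon C^i\to X^i$.

After a second step, $f^i-g^i\pi=dh^i$ with $h^i\colon P^i\to X^{i-1}$. Put $h^i=0$ for $i<\ell$, and replace $f$ by $f-dh-hd$. For $i\ge\ell$ we now have $f^i=g^i\pi-h^{i+1}d$. Hence $f^id=0$ and $df^i=f^{i+1}d=0$. So $f^i$ gives a cocycle of degree $i$ in $\operatorname{Hom}(C^i,X)$.

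After a third step, $f^i=dk^i\pi$ for $i\ge\ell$. Since $\pi d=0$, modifying $f$ by the homotopy $(k^i\pi)_{i\ge\ell}$ makes it vanish in all degrees $\ge\ell$. This finishes the case $\ell=-\infty$.

Suppose now that $f$ vanishes in degrees $>j$. Then $df^j=0$, so after one more step $f^j=dh$ for some $h\colon P^j\to X^{j-1}$. Modifying $f$ by $h$ makes it vanish in degrees $\geq j$. As $X$ is bounded below, we reach zero after a number of steps that depends only on $\ell$ and $X$. ∎

Say that $M$ has *local $Y$-dimension $\le e$* if every morphism from a $\lambda$-presentable object to $M$ factors through a $\lambda$-presentable object $W$ with $\operatorname{Ext}^n(W,Y)=0$ for all $n>e$. This holds if $M$ is a direct summand of a $\lambda$-directed colimit of such objects $W$.

**Theorem 4.2.** *Let $Y\in\mathsf K$, and let $P$ be an acyclic complex with cocycles $Z^i$. Assume that:*

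(i) *each $P^i$ is $Y$-admissible and has local $Y$-dimension $\le0$;*

(ii) *for some integer $e\ge0$, the objects $Z^i$ with $i\gg0$ have local $Y$-dimension $\le e$.*

*Then $\operatorname{Hom}(P,Y)$ is acyclic. Consequently, $\operatorname{Ext}^1(Z^{i+1},Y)$ embeds in $\operatorname{Ext}^1(P^i,Y)$ for every $i$.*

*Proof.* Apply Lemma 3.3 to $Y$-admissible expansions to write $P=\varinjlim_{x\in D}P_x$. By Lemma 2.2(a), the map
$$\operatorname{Hom}(P,Y)\longrightarrow\mathbf R\bigl(D,\operatorname{Hom}(P_x,Y)\bigr)\tag{4.1}$$
is a quasi-isomorphism.

Suppose that $M=\varinjlim M_x$ is a $\lambda$-directed colimit of $\lambda$-presentable objects and has local $Y$-dimension $\le e$. Factor $M_x\to M$ through an object $W$ as in the definition. Lift $W\to M$ to some $M_y$, and enlarge $y$ until $M_x\to W\to M_y$ is the transition map. This shows that $\operatorname{Ext}^n(M_x,Y)$ is pro-zero for $n>e$.

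Apply this to $P^i=\varinjlim P^i_x$ and to $Z^{i+1}=\varinjlim C^i_x$, with $C_x^i$ as in Lemma 4.1. We find that the following systems are pro-zero:
$$\operatorname{Ext}^n_{\mathsf K}(P^i_x,Y)\quad(n\ge1,\ i\in\mathbb Z),\qquad\operatorname{Ext}^n_{\mathsf K}(C^i_x,Y)\quad(n>e,\ i\gg0).\tag{4.2}$$

The category $\mathsf K$ need not have enough injectives, so we pass to an auxiliary category. Choose a full subcategory $\mathsf A\subset\mathsf K$ with a set of objects such that:

- $\mathsf A$ contains $Y$ and all the objects $P^i$, $P^i_x$, $C^i_x$;
- $\mathsf A$ is closed, up to isomorphism, under finite sums, kernels and cokernels;
- all the maps $\operatorname{Ext}^n_{\mathsf A}\to\operatorname{Ext}^n_{\mathsf K}$ are injective.

Such an $\mathsf A$ is obtained by closing off in $\omega$ stages, since the triviality of a Yoneda extension is witnessed by a finite diagram.

The category $\operatorname{Ind}\mathsf A$ is Grothendieck. The embedding $\mathsf A\to\operatorname{Ind}\mathsf A$ is exact and fully faithful, and it induces isomorphisms on all Ext groups [KS, Theorems 8.6.5 and 15.3.1]. Take an injective resolution $Y\to I^\bullet$ in $\operatorname{Ind}\mathsf A$, and let $X$ be its cone. For $M\in\mathsf A$, the group $H^n\operatorname{Hom}(M,X)$ vanishes for $n\le0$. For $n\ge1$ it embeds naturally in $\operatorname{Ext}^n_{\mathsf K}(M,Y)$.

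By (4.2), Lemma 4.1 applies to each shift $X[n]$, with a sufficiently large $\ell$ depending on $n$. Hence $H^n\operatorname{Hom}(P_x,X)$ is pro-zero for every $n$. By Lemma 2.1, $\mathbf R(D,\operatorname{Hom}(P_x,X))$ is acyclic. This complex is the cone of the right vertical map in the commutative square
$$\begin{array}{ccc}
\operatorname{Hom}(P,Y)&\longrightarrow&\mathbf R(D,\operatorname{Hom}(P_x,Y))\\
\downarrow&&\downarrow\\
\operatorname{Hom}(P,I^\bullet)&\longrightarrow&\mathbf R(D,\operatorname{Hom}(P_x,I^\bullet)).
\end{array}$$
So the right vertical map is a quasi-isomorphism. By (4.1), so is the diagonal composite.

As in [BHP], the lower left complex is acyclic, because $P$ is acyclic and $I^\bullet$ is a bounded below complex of injectives. Thus a quasi-isomorphism out of $\operatorname{Hom}(P,Y)$ factors through an acyclic complex, and $\operatorname{Hom}(P,Y)$ is acyclic. Note that we did not need $P$ to be the colimit of the $P_x$ in $\operatorname{Ind}\mathsf A$.

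It follows that $\operatorname{Hom}(P^i,Y)\to\operatorname{Hom}(Z^i,Y)$ is surjective, which gives the last assertion. ∎

For Grothendieck $\mathsf K$, let $\mathcal H(Y)$ be the class of direct summands of objects having an expansion with all $M_J\in{}^\perp Y$. The objects of $\mathcal H(Y)$ lie in ${}^\perp Y$ and have local $Y$-dimension $\le0$. They are $Y$-admissible by Lemma 3.1(b). If $\mathcal S$ consists of $\lambda$-presentable objects, Lemma 3.2 and the Eklof lemma give
$$\operatorname{Fil}(\mathcal S)^\oplus\subset\mathcal H(Y)\qquad\text{for all }Y\in\mathcal S^\perp.\tag{4.3}$$

**Corollary 4.3.** *Suppose that $\mathsf K$ is Grothendieck and $\lambda=\aleph_m$ with $1\le m<\omega$. If an acyclic complex has terms in $\mathcal H(Y)$ and cocycles $Z^i$ in $\varinjlim\mathcal H(Y)$, then $\operatorname{Ext}^1(Z^i,Y)=0$ for all $i$.*

*Proof.* By Theorem 4.2, it suffices to show that every directed colimit $Z=\varinjlim N_t$ with $N_t\in\mathcal H(Y)$ has local $Y$-dimension $\le m$.

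The $\lambda$-small directed subsets of the indexing poset form a $\lambda$-directed family that covers it. So a morphism from a $\lambda$-presentable object to $Z$ factors through $Z_E=\varinjlim_{t\in E}N_t$ for some directed $E$ with $|E|\le\aleph_{m-1}$.

By Lemma 3.3, the diagram $(N_t)_{t\in E}$ is a $\lambda$-directed colimit of diagrams $(N_{t,x})_{t\in E}$ of $\lambda$-presentable objects of ${}^\perp Y$. Hence $Z_E$ is the $\lambda$-directed colimit of the $\lambda$-presentable objects $W_x=\varinjlim_{t\in E}N_{t,x}$, and our morphism factors through one of them. By (2.1) and Goblot's theorem, $\operatorname{Ext}^n(W_x,Y)=0$ for $n>m$. ∎

## 5. Proofs of Theorems A, B and C

**Proof of Theorem B.** Increasing $m$ preserves the hypotheses, so we may assume $m\ge1$. By (4.3) and Corollary 4.3, $\operatorname{Ext}^1(Z^i,Y)=0$ for all $Y\in\mathcal S^\perp$. The class $\mathcal S^\perp$ is closed under cosyzygies, so the higher Ext groups vanish too. ∎

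**Proof of Theorem A(3).** If $\kappa=\aleph_0$, then $\mathsf K$ is Grothendieck and Theorem B applies.

Otherwise put $\lambda=\kappa$. The terms are $Y$-admissible by Lemmas 3.2 and 3.1(a). The cocycles have local $Y$-dimension $\le0$ by hypothesis. So do the terms, by (4.3) if $\mathsf K$ is Grothendieck and by hypothesis otherwise. Theorem 4.2 and the Eklof lemma give the result. ∎

**Proof of Theorem A(1) and A(2).** Let $\mathcal S$ be the class of all $\kappa$-presentable objects. We first recall why every $\kappa$-p-projective object $M$ lies in $\operatorname{Fil}(\mathcal S)^\oplus$; compare [PR, Theorem 4.8].

Apply the small object argument to $0\to M$ and a representative set of the inclusions $N\to V$ with $V,V/N\in\mathcal S$, attaching one cell at a time. We get a morphism $p\colon F\to M$ with $F\in\operatorname{Fil}(\mathcal S)$ that has the right lifting property with respect to these inclusions. Taking $N=0$ shows that $p$ is epic.

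Every extension of an object of $\mathcal S$ by $\ker p$ is a pushout of one of the sequences $0\to N\to V\to V/N\to0$. It splits, because the lifting property extends $N\to\ker p$ to $V$. So $\ker p$ is $\kappa$-p-injective, and $p$ splits.

(1) We have $\varinjlim^{(\kappa)}\mathcal S=\mathsf K$, so part (3) gives $\operatorname{Ext}^1(Z,Y)=0$.

For the higher Ext groups, note that every object is a quotient of a $\kappa$-p-projective one. Hence a class in $\operatorname{Ext}^n(Z,Y)$ with $n\ge2$ comes from $\operatorname{Ext}^{n-1}(Z',Y)$ for some exact sequence $0\to Z'\to F\to Z\to0$ with $F$ $\kappa$-p-projective. Splice a $\kappa$-p-projective resolution of $Z'$, this sequence, and the part of the given complex to the right of $Z$. This exhibits $Z'$ as a cocycle object of an acyclic complex of $\kappa$-p-projectives. Induction on $n$ finishes the proof.

(2) For $\kappa=\aleph_0$ this is [BHP, Theorem 4.2]. Otherwise put $\lambda=\kappa$, and let $P$ and $X$ be the source and target complexes. The terms of $X$ are $\kappa$-p-injective, and $\operatorname{Hom}(S,X)$ is acyclic for every $S\in\mathcal S$.

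The expansions of Lemma 3.2 are $X^j$-admissible for all $j$ simultaneously. Use them in Lemma 3.3 to write $P=\varinjlim_{x\in D}P_x$. Since $\varprojlim^1$ commutes with products, Lemma 2.2(a) shows that
$$\operatorname{Hom}(P,X)\to\mathbf R(D,\operatorname{Hom}(P_x,X))$$
is a quasi-isomorphism. All the $P^i_x$ and $C^i_x$ belong to $\mathcal S$, so Lemma 4.1 applies with $\ell=-\infty$ to every shift of $X$. By Lemma 2.1, the target of this quasi-isomorphism is acyclic. ∎

**Proof of Theorem C.** Put $\lambda=\aleph_1$ and
$$\mathcal S=\{A\otimes_RG\mid G\text{ a flat }R\text{-module}\}.$$
For flat $G$ we have $\operatorname{Ext}^n_A(A\otimes_RG,Y)\cong\operatorname{Ext}^n_R(G,Y)$. So the $A$-modules that are cotorsion over $R$ lie in $\mathcal S^\perp$. Since the flat cotorsion pair is generated by a set [BEE], these modules form the right $\operatorname{Ext}^1$-orthogonal of a subset of $\mathcal S$ containing $A$. By the Eklof–Trlifaj theorem [GT, Corollary 6.14], all flaprojective modules lie in $\operatorname{Fil}(\mathcal S)^\oplus$.

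Fix an $A$-module $Y$ that is cotorsion over $R$. Flat $A$-modules are directed colimits of finitely generated free modules, which belong to $\mathcal H(Y)$. By Corollary 4.3, it therefore suffices to show that every $F\in\operatorname{Fil}(\mathcal S)$ has an expansion with all values in $\operatorname{Fil}(\mathcal S)\subset{}^\perp Y$.

Let $F$ be filtered by modules $A\otimes_RG_\alpha$. By the Govorov–Lazard theorem, $G_\alpha=\varinjlim_{t\in E_\alpha}Q_t$ with each $Q_t$ finitely generated and free. Let $L^\alpha$ be the bar complex of the system $(A\otimes_RQ_t)_{t\in E_\alpha}$. It is a free resolution of $A\otimes_RG_\alpha$.

Use the horseshoe lemma at successor steps and unions at limit steps. This gives a free resolution $L$ of $F$, filtered by subcomplexes with successive quotients $L^\alpha$. As a graded module,
$$L=\bigoplus_\tau L_\tau,\qquad L_\tau=A\otimes_RQ_{t_0},$$
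where $\tau=(t_0\le\dots\le t_p)$ runs over the chains in the posets $E_\alpha$.

Put $\Sigma=\coprod_\alpha E_\alpha$. Each $d(L_\tau)$ lies in a finite sum of summands $L_{\tau'}$. Let $s(\tau)\subset\Sigma$ be the finite set of entries of these chains $\tau'$. Also choose an upper bound for each pair of elements of each $E_\alpha$. Call $J\subset\Sigma$ *closed* if it contains $s(\tau)$ for every chain $\tau$ in $J$, and contains the chosen upper bound of every pair in each $J\cap E_\alpha$. The closure operator $J\mapsto\bar J$ preserves directed unions and countability.

For closed $J$, the summands indexed by chains in $J$ form a subcomplex $L(J)$. It is filtered by the bar complexes of the subsystems indexed by the sets $J\cap E_\alpha$, which are empty or directed. Each of these bar complexes is zero or resolves
$$A\otimes_R\varinjlim_{t\in J\cap E_\alpha}Q_t\in\mathcal S .$$
The long exact homology sequences show that $H_0(L(J))\in\operatorname{Fil}(\mathcal S)$. This module is countably presented when $J$ is countable. Hence $J\mapsto H_0(L(\bar J))$ is the required expansion. ∎

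## 6. Proof of Theorem D

We use the following case of a theorem of Dicks, Kropholler, Leary and Thomas [DKLT, Corollary 6.9].

> If $G$ is an elementary abelian $p$-group of cardinality $\aleph_\omega$ and $k$ is a field of characteristic different from $p$, then $H^n(G,kG)=0$ for all $n\ge0$.

Zhang [Zh] used this vanishing to construct a Gorenstein projective module that is not Gorenstein flat.

### The Boolean ring

Let $\Gamma$ be a set of cardinality $\aleph_\omega$, and let $\Omega=\mathbb F_3^{\,\Gamma}$ with the product topology. Let $S$ be the Boolean ring of locally constant functions $\Omega\to\mathbb F_2$. It has cardinality $\aleph_\omega$. The map $v\mapsto-v$ induces an involution $\sigma$ of $S$. Put
$$B=S^\sigma,\qquad I=\{f\in S\mid f(0)=0\},\qquad\mathfrak m=I\cap B,\qquad\operatorname{tr}=1+\sigma .$$
We have directed unions $I=\bigcup_{e\in\mathfrak m}eS$ and $\mathfrak m=\bigcup_{e\in\mathfrak m}eB$.

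For $e\in\mathfrak m$, the involution acts freely on the compact open support of $e$, so this support has a clopen fundamental domain. Thus $e=u+\sigma u$ for some $u\in S$ with $u\cdot\sigma u=0$. The elements $u,\sigma u$ form a basis of $eS$ over $eB$, and this basis is self-dual for the pairing $(a,b)\mapsto\operatorname{tr}(ab)$. In particular $\operatorname{tr}(I)=\operatorname{tr}(S)=\mathfrak m$, and we have exact sequences of $B$-modules
$$0\to\mathfrak m\to I\xrightarrow{\operatorname{tr}}\mathfrak m\to0,\qquad 0\to B\to S\xrightarrow{\operatorname{tr}}\mathfrak m\to0.\tag{6.1}$$

**Lemma 6.1.** *We have $\operatorname{Ext}^n_B(I,B)=0$ for all $n\ge1$, whereas $\operatorname{Ext}^1_B(\mathfrak m,B)\ne0$.*

*Proof.* The continuous characters $\Omega\to\mathbb F_4^\times$ form a group $G\cong\mathbb F_3^{(\Gamma)}$, and they are a basis of $\mathbb F_4\otimes_{\mathbb F_2}S$. So this algebra is $\mathbb F_4G$, and evaluation at $0$ is its augmentation. By base change and the quoted theorem,
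$$\operatorname{Ext}^n_S(S/I,S)^{\oplus2}\cong H^n(G,\mathbb F_4G)=0\qquad(n\ge0).$$
Hence $S\to\operatorname{Hom}_S(I,S)$ is bijective, and $\operatorname{Ext}^n_S(I,S)=0$ for $n\ge1$.

For $e\in\mathfrak m$, the module $eS$ is projective over both $S$ and $B$. The self-dual basis shows that composition with $\operatorname{tr}$ is an isomorphism $\operatorname{Hom}_S(eS,S)\to\operatorname{Hom}_B(eS,B)$. It is natural in $e$. By (2.1), for $n\geq1$,
$$\operatorname{Ext}^n_B(I,B)\cong\varprojlim\nolimits^n_e\operatorname{Hom}_B(eS,B)\cong\varprojlim\nolimits^n_e\operatorname{Hom}_S(eS,S)\cong\operatorname{Ext}^n_S(I,S)=0.$$

Suppose that the second sequence in (6.1) splits. We have
$$\operatorname{Hom}_B(\mathfrak m,S)=\varprojlim\nolimits_e eS=\operatorname{Hom}_S(I,S)=S,$$
so a section is multiplication by some $a\in S$. Then $\operatorname{tr}(a)e=e$ for all $e\in\mathfrak m$. The locally constant function $\operatorname{tr}(a)$ therefore equals $1$ on $\Omega\setminus\{0\}$, while it vanishes at $0$. This is impossible, because $0$ is not an isolated point. ∎

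**Proof of Theorem D(2).** Over the Boolean ring $B$, take $\mathcal S=\{B,I\}$. Both modules are $\aleph_{\omega+1}$-presentable. Splicing copies of the first sequence in (6.1) gives an acyclic complex with all terms $I$ and all cocycles $\mathfrak m$. The module $\mathfrak m$ is a directed union of direct summands of $B$. By Lemma 6.1, $B\in\mathcal S^\perp$ and $\operatorname{Ext}^1_B(\mathfrak m,B)\ne0$. ∎

### The ring $T$

Let $N=Bt\oplus I$, where $Bt$ is a free $B$-module of rank one. Let $T=B\ltimes N$ be the trivial extension, so $N^2=0$. This is a commutative ring of cardinality $\aleph_\omega$. The $B$-submodules $\mathfrak m\subset I$ of $N$ are ideals of $T$, and the first sequence in (6.1) is an exact sequence of $T$-modules.

**Lemma 6.2.** *Every finitely presented $T$-module is, as a $B$-module, a direct summand of a finite direct sum of copies of $T$.*

*Proof.* Let $M$ be presented by a finite matrix $\varphi_0+\varphi_1$, where $\varphi_0$ has entries in $B$ and $\varphi_1$ has entries in $N$. Since $B$ is Boolean, $1$ is a finite sum of orthogonal idempotents $\varepsilon\in B$ such that every entry of $\varepsilon\varphi_0$ is $0$ or $\varepsilon$. It suffices to treat each $\varepsilon M$.

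An entry with $B$-component $\varepsilon$ is a unit of $\varepsilon T$, so it can be used to eliminate one generator and one relation. After this elimination, all the $B$-components still lie in $\{0,\varepsilon\}$. Repeating the process, we reach a presentation with all entries in $\varepsilon N$. As $N^2=0$, this gives an isomorphism of $B$-modules
$$\varepsilon M\cong(\varepsilon B)^c\oplus\bigl((\varepsilon N)^c/U\bigr),$$
where $U$ is a finitely generated $B$-submodule.

For some $e\in\mathfrak m$, the module $U$ lies in $(\varepsilon Bt\oplus\varepsilon eS)^c$. The latter is a finitely generated projective direct summand of $(\varepsilon N)^c$. Over the von Neumann regular ring $B$, a finitely generated submodule of a projective module is a direct summand. So $U$ is a direct summand of $(\varepsilon N)^c$, and $\varepsilon M$ is a direct summand of $T^c$ over $B$. ∎

**Proof of Theorem D(1).** The exact sequence
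$$0\to N\to T\xrightarrow{\ t\ }T\to T/tT\to0$$
shows that $N$ is a second syzygy of a finitely presented module. Hence $N$ is weakly fp-projective, and so is its direct summand $I$.

Put $Y=\operatorname{Hom}_B(T,B)$. As a $B$-module, $T\cong B^2\oplus I$. By Lemma 6.1, free $T$-modules are therefore acyclic for $\operatorname{Hom}_B(-,B)$. Computing with a free resolution over $T$ gives
$$\operatorname{Ext}^n_T(M,Y)\cong\operatorname{Ext}^n_B(M,B)$$
for every $T$-module $M$. By Lemmas 6.1 and 6.2, these groups vanish for $n\geq1$ when $M$ is finitely presented. So $Y$ is strongly fp-injective. On the other hand,
$$\operatorname{Ext}^1_T(\mathfrak m,Y)\cong\operatorname{Ext}^1_B(\mathfrak m,B)\ne0 .$$
Thus $\mathfrak m$ is not weakly fp-projective. ∎
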